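# HOLOMORPHIC FUNCTIONS OF GAUSSIAN GROWTH ON NILPOTENT COVERINGS OF A COMPACT KÄHLER MANIFOLD

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all holomorphic functions of growth $e^{\epsilon r^2}$, with $\epsilon$ small, on nilpotent coverings of an arbitrary compact Kähler manifold. They are the pullbacks of entire functions of similar growth on the universal covering of a higher Albanese manifold. The order two is optimal. As an application we obtain a Lefschetz type extension theorem with no positivity assumption. The proof extends the action of the commutator subgroup of the covering group to an action of a complex Lie group, and then uses Hodge theory at large scale.

## 1. Introduction.

**1.1.** Bounded holomorphic functions on a nilpotent covering of a compact complex manifold are constant [Li] (see also [LS]). Functions of polynomial growth have been studied by harmonic analysis and Floquet theory (see, e.g., [CM], [Al], [Br1], [KP]). For faster growth the spaces in question are infinite dimensional. Here Brudnyi [Br2] proved that on an *abelian* covering of a *projective* manifold, holomorphic functions of growth $e^{\epsilon r^2}$ come from the Albanese torus. His proof uses symmetric products of curves and the $L_2$ extension method of Lárusson [La], and he conjectured that projectivity is unnecessary. In this paper we obtain such a description for all *nilpotent* coverings of all compact *Kähler* manifolds.

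Let $M$ be a compact connected Kähler manifold and $c\ge1$. Let $G$ be the maximal torsion free nilpotent quotient of $\pi_1(M)$ of class at most $c$, and $M_G\to M$ the corresponding covering. Denote by $r$ the distance from a point $x_0\in M_G$ in the lifted metric.

The complex Malcev completion $\mathbf G$ of $G$ has a subgroup $F$ defined by the Hodge filtration. The space $D=\mathbf G/F$ is the universal covering of Hain's higher Albanese manifold [Ha], and there is a $G$-equivariant holomorphic map
$$A:M_G\longrightarrow D .$$
We recall the construction in Section 2.1. Leroy used this map to prove holomorphic convexity of Malcev coverings (see [Cl], and [Ka] for the projective case). The space $D$ is a graded complex vector space, and the components of $A$ are iterated integrals. We measure growth on $D$ by a homogeneous norm $N(\xi)\asymp\max_j|\xi_j|^{1/j}$, where $\xi_j$ is the component of degree $j$.

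Since $N\circ A\le C(1+r)$, entire functions of growth $e^{\epsilon N^2}$ pull back to functions of growth $e^{C\epsilon r^2}$. Our main result is the converse.

**Theorem 1.1.** *There are $\epsilon_0,C>0$, depending only on $M$ and $c$, with the following property. If $0<\epsilon\le\epsilon_0$ and $f$ is a holomorphic function on $M_G$ with $|f|\le e^{\epsilon r^2}$, then there is an entire function $\hat f$ on $D$ such that*
$$f=\hat f\circ A,\qquad |\hat f|\le Ce^{C\epsilon N^2}.$$
*No other entire function which is $O(e^{C\epsilon_0N^2})$ pulls back to $f$.*

As $C$ does not depend on $\epsilon$, slower rates of growth are preserved as well. For a subgroup $\Gamma\subset G$ put $N_\Gamma(\xi)=\inf_{\gamma\in\Gamma}N(\gamma\cdot\xi)$.

**Corollary 1.2.** *Let $\Psi$ be a strictly increasing concave function on $[0,\infty)$ with $\lim_{t\to\infty}\Psi(t)/t<\epsilon_0$. Every holomorphic function on $\Gamma\backslash M_G$ which is $O(e^{\Psi(r^2)})$ is the pullback of a $\Gamma$-invariant entire function which is $O(e^{\Psi(CN_\Gamma^2)})$.*

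After $M$ is replaced by a finite covering, this applies to every regular covering with a virtually nilpotent group.

**Examples.** 1. Take $\Psi(t)=\sigma\sqrt t$. The functions of exponential type on $M_G$ are exactly the pullbacks of entire functions satisfying $\log|\hat f(\xi)|\le O(1+\sum_j|\xi_j|^{1/j})$.

2. Expand $\hat f$ in its Taylor series. Every $f$ in Theorem 1.1 is then a locally uniformly convergent series of holomorphic iterated integrals, each of polynomial growth.

3. Let $M$ be a curve of genus two and $c=2$. Then $D=\mathbb C^6$, while $G$ has rank nine, so $G\backslash D$ is not compact. Nevertheless, slowly growing functions on the Riemann surface $M_G$ extend uniquely to slowly growing functions on all of $\mathbb C^6$.

4. The theorem fails for large $\epsilon$, already for $c=1$. If $M$ is a curve of genus at least two, a nonzero theta function vanishes on $A(M_G)$, so uniqueness fails. If $M$ is a double covering of an abelian surface branched along a smooth ample divisor, then $M_G=\{t^2=\vartheta(\zeta)\}$ for a theta function $\vartheta$. The function $t$ is $O(e^{Cr^2})$ and is not a pullback.

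**1.2.** The extension theorem of [La] concerns sufficiently ample divisors. On nilpotent coverings a homological condition is enough.

**Theorem 1.3.** *Let $Y\to M$ be a holomorphic map of compact connected Kähler manifolds which is surjective on $H_1(\cdot,\mathbb Z)$, and let $Y_G=Y\times_MM_G$. For small $\epsilon$, every holomorphic function on $Y_G$ bounded by $e^{\epsilon r^2}$ is the pullback of a unique holomorphic function on $M_G$ bounded by $Ce^{C\epsilon r^2}$.*

The recentring argument used in our proofs also extends the Liouville theorems of [Br2].

**Theorem 1.4.** *Let $X\to M$ be a regular covering with a torsion free nilpotent group. Assume that no nonzero holomorphic 1-form on $M$ becomes exact on $X$. Then for some $\sigma>0$ every holomorphic function on $X$ which is $O(e^{\sigma r})$ is constant.*

**Remark 1.5.** Suppose that no finite covering of $M$ maps holomorphically onto a curve of genus at least two. By Delzant's theorem [De], all solvable quotients of $\pi_1(M)$ are then virtually nilpotent, so our results describe slowly growing functions on *all solvable coverings* of $M$. In the opposite case, an example in [LS] gives a virtually solvable covering with nonconstant bounded holomorphic functions.

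For $c=1$, Theorem 1.1 gives the Kähler case conjectured in [Br2], for radial growth conditions and with a constant factor in the exponent. We do not consider the general $L_2$ weights of that paper.

## 2. Preliminaries.

Below, $C$ denotes various constants independent of $\epsilon$ and of the parameter $s$ introduced in Section 2.2. We always take $\epsilon$ sufficiently small. We assume $n=h^{1,0}(M)>0$, since otherwise $G$ is trivial.

**2.1. The higher Albanese map.** We use an explicit form of the constructions of [Ch], [DGMS] and [Ha]. Let $\omega_1,\dots,\omega_n$ be a basis of holomorphic 1-forms, and let $X_i,\bar X_i$ be the basis of $H_1(M,\mathbb C)$ dual to $\omega_i,\bar\omega_i$. Put
$$\theta=\sum\omega_i\otimes X_i,\qquad\bar\theta=\sum\bar\omega_i\otimes\bar X_i .$$
Let $\mathfrak g$ be the free Lie algebra on $H_1(M,\mathbb C)$ modulo brackets of length $>c$ and the periods of the 2-form $[\theta+\bar\theta,\theta+\bar\theta]$. By the Hodge decomposition, $\mathfrak g=\bigoplus\mathfrak g^{p,q}$ is bigraded, with $X_i\in\mathfrak g^{1,0}$ and $\bar X_i\in\mathfrak g^{0,1}$. The $\mathfrak g$-valued forms $[\theta,\theta]$, $[\theta,\bar\theta]$, $[\bar\theta,\bar\theta]$ are exact. Hence the first and the last vanish.

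**Lemma 2.1.** *There are unique forms $\eta_1=\theta,\eta_2,\dots,\eta_c$ such that, for $k\ge2$, $\eta_k$ is a $\partial$-exact $(1,0)$-form and $\bar\partial\eta_k=-[\bar\theta,\eta_{k-1}]$. The form $\eta_k$ has values in $\mathfrak g^{1,k-1}$. With $\eta=\sum\eta_k$, the connection form $\omega=\bar\theta+\eta$ is flat.*

**Proof.** By induction and the Jacobi identity, $[\bar\theta,\eta_{k-1}]$ is $d$-closed. It is $d$-exact for $k=2$ and $\partial$-exact for $k>2$. The $\partial\bar\partial$-lemma gives $\eta_k$, which is unique because pluriharmonic functions on $M$ are constant.

The curvature of $\omega$ is $\frac12[\eta,\eta]$, and $\bar\partial[\eta,\eta]=-[\bar\theta,[\eta,\eta]]$. So a nonzero component of $[\eta,\eta]$ of lowest degree would be holomorphic. Its degree would be at least three, so it would also be $\partial$-exact. This is impossible. $\Box$

Put $\mathbf G=\exp\mathfrak g$. The monodromy of $\omega$ maps the complex Malcev algebra of $G$ onto $\mathfrak g$, since it does so modulo commutators. Conversely, the associated graded of that algebra is a quotient of $\mathfrak g$, since it satisfies the relations dual to the cup product (see [MP]). Thus $\mathbf G$ is the complex Malcev completion of $G$, and we regard $G$ as its subgroup. We obtain a smooth map $a:M_G\to\mathbf G$ with
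$$a^{-1}da=\omega,\qquad a(x_0)=1,\qquad a(\gamma x)=\gamma a(x).$$

We have $\mathbf G=D\rtimes F$, where
$$D=\exp\bigoplus_{p\ge1}\mathfrak g^{p,q},\qquad F=\exp\bigoplus_q\mathfrak g^{0,q}.$$
The Lie algebra of $F$ is generated by the $\bar X_i$. Let $\rho:\mathbf G\to F$ be the projection, and write $a=Ab$ with $A\in D$ and $b=\rho(a)$. Then $b^{-1}db=\bar\theta$ and $A^{-1}dA=\mathrm{Ad}_b\,\eta$. So $b$ is antiholomorphic and $A$ is holomorphic.

Put $\mathfrak g_j=\bigoplus_{p+q=j}\mathfrak g^{p,q}$ and $\mathbf G_j=\exp\bigoplus_{i\ge j}\mathfrak g_i$. Let $G_j,D_j,F_j$ be the intersections of $G,D,F$ with $\mathbf G_j$. For $g\in\mathbf G$ denote by $g_j$ the component of $\log g$ in $\mathfrak g_j$. With
$$z(x)=\int_{x_0}^x\theta\in\mathfrak g^{1,0}=\mathbb C^n$$
we have $A_1=z$, $b_1=\bar z$ and $a_1=z+\bar z$. The map $z$ is $G_2$-invariant and identifies $G/G_2$ with a lattice $\Lambda\subset\mathbb C^n$.

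**2.2. Weights.** Let $\delta_t$ be the automorphism of $\mathbf G$ acting by $t^j$ on $\mathfrak g_j$. Fix Hermitian norms on the $\mathfrak g_j$, let $l=c!$, and put
$$N(g)=\Big(\sum_j|g_j|^{2l/j}\Big)^{1/2l},\qquad q_s=(s^{2l}+N^{2l})^{1/l}.$$
Thus $\max(s^2,N^2)\le q_s\le s^2+N^2$. The function $N$ is comparable to the Carnot–Carathéodory distance from $1$ defined by $\mathfrak g_1$. On $G$ it is comparable to the word length $|\gamma|$ (see [Gu]). In particular,
$$N(gh)\le C(N(g)+N(h)),\qquad 1+N\circ a\asymp1+r.$$
By homogeneity, $N(A)+N(b)\le CN(a)$. For $Y\in\mathfrak g$ with components $Y_j\in\mathfrak g_j$ write $|Y|_R=\sum R^{-j}|Y_j|$.

**Lemma 2.2.** *For $h\in\mathbf G$ and $s>0$ there is a real linear functional $\ell_h$ on $\mathfrak g_1$ such that*
$$|q_s(hg)-q_s(h)-\ell_h(g_1)|\le CN(g)^2\qquad(g\in\mathbf G).\tag{2.1}$$
*Moreover,*
$$|q_s(gh)-q_s(h)|\le CN(g)^2\qquad(g\in\mathbf G_2),\tag{2.2}$$
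$$|q_s(e^Yh)-q_s(h)|\le CR^2|Y|_R\qquad(R^2=q_s(h),\ |Y|_R\le1).\tag{2.3}$$

**Proof.** The function $q_s(h)$ is smooth for $(s,h)\ne(0,1)$ and jointly homogeneous of degree two. So its second derivatives along left invariant fields from $\mathfrak g_1$ are bounded. Let $\ell_h$ be its first derivative along these fields. Integration over a horizontal path from $h$ to $hg$ of length at most $CN(g)$ gives (2.1). Since $q_s(h^{-1})=q_s(h)$, (2.2) follows. By homogeneity, (2.3) reduces to the case $R=1$, where it follows from compactness. $\Box$

**2.3. Elliptic estimates.** Since $G$ is nilpotent, $M_G$ satisfies volume doubling and the scale invariant Poincaré inequality. Hence the scale invariant Sobolev, Hölder and weak Harnack inequalities hold on it (see [SC1], [SC2]). We need two consequences, for $R\ge1$.

There is $\alpha\in(0,1]$ such that, for $v$ smooth on $B(x,2R)$ and $x'\in B(x,R)$,
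$$|v(x')-v(x)|\le C\Big(\frac{d(x,x')}{R}\Big)^\alpha\sup_{B(x,2R)}|v|+CR\sup_{B(x,2R)}|\bar\partial v|.\tag{2.4}$$
Indeed, $\Delta v=2\bar\partial^*\bar\partial v$ on a Kähler manifold. The solution of this equation with zero boundary values is bounded by $CR\sup|\bar\partial v|$, by the Sobolev inequality and Stampacchia's truncation. Subtract it from $v$ and apply the Hölder estimate for harmonic functions.

If $v\ge0$ is superharmonic on $B(x_0,4R)$, $x\in B(x_0,R)$ and $0<\kappa<1$, then the weak Harnack inequality and doubling give
$$\inf_{B(x,\kappa R)}v\le C_\kappa\inf_{B(x_0,R)}v.\tag{2.5}$$

We fix a closed ball $K$ centred at $x_0$ with $GK=M_G$.

**2.4. Spaces of equivariant functions.** Choose a Malcev basis $y_1,\dots,y_d$ of $G$ adapted to the series $G_j$, and write $y^t=\exp(t\log y)$. Every $h\in\mathbf G$ is uniquely a product $y_1^{t_1}\cdots y_d^{t_d}$ with $t_i\in\mathbb C$, and $G$ consists of the integer points. If $y_i\in G_j\setminus G_{j+1}$, then $t_i$ is a polynomial of weighted degree at most $j$ in $\log h$. Hence
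$$|t_i|\le C(1+N(h))^j.\tag{2.6}$$
The sets $H^{(i)}=\{t_1,\dots,t_i\in\mathbb Z\}$ are closed complex subgroups, with $H^{(d)}=G$ and $H^{(2n)}=G\mathbf G_2$.

Let $H=H^{(i)}$ with $i\ge2n$, and let $\phi=\epsilon q_s$ with $s\ge\epsilon^{-1/2}$. Denote by $V(H)$ the Banach space of holomorphic functions $u$ on $H\times M_G$ such that
$$u(h\gamma,x)=u(h,\gamma x)\quad(\gamma\in G),\qquad\|u\|=\sup|u(h,x)|e^{-\phi(ha(x))}<\infty .$$
Different values of $s$ give equivalent norms. Unless stated otherwise we take $s=\epsilon^{-1/2}$, so that $\phi=\epsilon N^2+O(1)$. We identify $V(G)$ with a space of functions on $M_G$ by $u(\gamma,x)=f(\gamma x)$.

For $g\in G_2$ put $L_gu(h,x)=u(gh,x)$. By (2.2),
$$\|L_g\|\le e^{C\epsilon N(g)^2}.\tag{2.7}$$

Write $\epsilon\ell_h(z+\bar z)=\mathrm{Re}\,\beta_h(z)$ with $\beta_h$ complex linear. We *recentre* $u$ at $h$ by setting
$$u_h(x)=u(h,x)\,e^{-\phi(h)-\beta_h(z(x))}.$$
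This is a holomorphic function on $M_G$, and the exponential factor is $G_2$-invariant. By (2.1) and equivariance,
$$|u_h|\le C\|u\|e^{C\epsilon r^2},\qquad\|u\|\le C\sup_h\sup_K|u_h|.\tag{2.8}$$

**Lemma 2.3.** *Let $j\ge2$ and $H\supset\mathbf G_{j+1}$.*

*(1) For fixed $g\in G_{j+1}$ we have $\sup_K|u_h\circ g-u_h|\le o(1)\|u\|$ as $s\to\infty$, uniformly in $h$ and $u$.*

*(2) For fixed $y\in G_j$ there is $\kappa>0$ such that, for integers $1\le k\le\kappa/\epsilon$,*
$$\sup_K|(L_y^ku)_h-u_h\circ y^k|\le C\epsilon ks^{2-j}\|u\|,\qquad\|L_y^k-1\|\le\tfrac12 .$$

**Proof.** Let $e^Y\in\mathbf G_{j+1}$, $R^2=q_s(ha(x))$ and $\tau=\epsilon R^2|Y|_R$. Since $\epsilon R^2\ge1$, (2.3) bounds the entire function $t\mapsto u(e^{tY}h,x)$ by $C\|u\|e^{\phi(ha(x))}$ for $|t|\le1/\tau$. So for $\tau\le1$ the Schwarz lemma gives
$$|u(e^Yh,x)-u(h,x)|\le C\tau\|u\|e^{\phi(ha(x))}.\tag{2.9}$$

Let $x\in K$. For (1), take $e^Y=hgh^{-1}$. Since $\delta_{1/R}h$ is bounded, $|Y|_R\le C_gR^{-j-1}$. Thus $\tau\le C_gs^{1-j}\to0$.

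For (2), put $g=y^k$ and $e^Y=ghg^{-1}h^{-1}$, so that $u(gh,x)=u(e^Yh,gx)$. We apply (2.9) at the point $(h,gx)$. We have $N(g)\le C\sqrt k\le Cs$, so $\delta_{1/R}h$ is again bounded. Therefore $|Y|_R\le C|\log g|_R\le CkR^{-j}$ and $\tau\le C\epsilon ks^{2-j}$. As $\epsilon r(gx)^2\le C$, the first inequality follows.

By (2.8) and (2.4) with $R=\epsilon^{-1/2}$, we also have
$$\sup_K|u_h\circ g-u_h|\le C(\epsilon k)^{\alpha/2}\|u\|.$$
Together with (2.8), these two bounds give $\|L_y^k-1\|\le C\kappa^{\alpha/2}$. $\Box$

## 3. Proofs.

**3.1.** We first extend the action of $G_2$ to $\mathbf G_2$. The main point is that deep commutators have essentially no eigenvalues other than $1$. For $j\ge3$ let $n_j$ be the index of $[G,G_{j-1}]G_{j+1}$ in $G_j$; it is finite.

**Lemma 3.1.** *Let $j\ge3$, and let $f=O(e^{\epsilon r^2})$ be a nonzero $G_{j+1}$-invariant holomorphic function on $M_G$. If $f\circ y=\lambda f$ for some $y\in G_j$, then $\lambda^{n_j}=1$.*

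**Proof.** We replace $\epsilon$ by $C\epsilon$ a bounded number of times without changing notation.

*Step 1: simultaneous eigenfunctions.* The $G_{j+1}$-invariant solutions of $L_yu=\lambda u$ form a nonzero closed subspace of $V(G)$. The operators $L_g$, $g\in G_j$, preserve it and commute on it. Finitely many commuting bounded operators have a joint sequence $u_\nu$ of approximate eigenvectors of norm one [SZ]. Apply this to generators of $G_j$.

By (2.8), choose $h_\nu$ with $\sup_K|(u_\nu)_{h_\nu}|\ge1/C$, and pass to a locally uniform limit of these recentred functions. Since $G_j$ is central modulo $G_{j+1}$, the limit is a nonzero solution of
$$f\circ g=\chi(g)f\qquad(g\in G_j).\tag{3.1}$$
Here $\chi$ is a character of $G_j/G_{j+1}$ with $\chi(y)=\lambda$. It is unitary, because $|g^k|^2=o(|k|)$.

It suffices to prove that for each $y'$ in a fixed finite generating set of $G_{j-1}$, the unitary character
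$$\psi(h)=\chi(y'^{-1}hy'h^{-1})\qquad(h\in G)$$
is trivial.

The operator $L_{y'}$ is bounded on the space of solutions of (3.1) in $V(G)$. Take approximate eigenvectors for it, recentre, and pass to a limit again. We have $h_\nu^{-1}y'h_\nu=g_\nu y'$ with $g_\nu\in G_j$, and we may assume that $\chi(g_\nu)$ converges. We obtain a solution $f$ of (3.1) and a number $\mu$ such that
$$f\circ y'=\mu f,\qquad|f|\le Ce^{\epsilon r^2},\qquad\sup_K|f|\ge1/C.$$
Consequently
$$f(hy'x)=\mu\psi(h)f(hx)\qquad(h\in G).\tag{3.2}$$
Let $\tau$ be the maximum of $|\arg\psi|$ over the generators of $G$. By (2.4), the oscillation of $f$ on any fixed ball is $O(\epsilon^{\alpha/2})$. Thus (3.2) gives
$$|\mu-1|+\tau\le C\epsilon^{\alpha/2}.\tag{3.3}$$

*Step 2: good elements.* Call $g\in G$ *good* if $|\mu\psi(g)-1|\le1/10$. We claim that for every $p_0\in G$ there is a good $g$ with
$$|p_0^{-1}g|\le|p_0|/10+C.\tag{3.4}$$

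Fix a small $\epsilon_1$, and assume that $\epsilon$ is much smaller. For $p\in G$, regard $u=f\circ p$ as an element of $V(G)$ with the weight $\phi_1$ belonging to $\epsilon_1$. Choose $h\in G$ and $x\in K$ with
$$|f(phx)|e^{-\phi_1(ha(x))}\ge\tfrac12\|u\|.\tag{3.5}$$
Then $|u_h(x)|\ge\|u\|/C$. By (2.4) and (2.8), $|u_h(y'x)-u_h(x)|\le C\epsilon_1^{\alpha/2}\|u\|$. So (3.2) shows that $ph$ is good, if $\epsilon_1$ was fixed small enough.

We also have $\|u\|\ge C^{-1}\sup_K|f\circ p|$ and $\log|f(phx)|\le C+C\epsilon(|p|^2+|h|^2)$. Taking logarithms in (3.5) and absorbing the term $C\epsilon|h|^2$, we get
$$|h|^2\le C\big(1+\epsilon|p|^2+\log^-\sup_K|f\circ p|\big).\tag{3.6}$$

Now take $R=C(1+|p_0|)$, so that $B(x_0,R)$ contains $K$ and $p_0x_0$. Apply (2.5) to
$$v=\log\sup_{B(x_0,4R)}|f|-\log|f|.$$
Since $\inf_Kv\le C(1+\epsilon R^2)$, we find $p\in G$ with
$$|p_0^{-1}p|\le C(\kappa R+1),\qquad\log^-\sup_K|f\circ p|\le C_\kappa(1+\epsilon R^2).$$
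By (3.6), the good element $g=ph$ satisfies $|p_0^{-1}g|\le C\kappa R+C_\kappa(1+\sqrt\epsilon R)$. Choosing first $\kappa$ and then $\epsilon$ small proves (3.4).

*Step 3.* Suppose that $\tau>0$, and that it is attained at the generator $\gamma$. Put $k=\lceil\pi/2\tau\rceil$ and $p_0=\gamma^k$. For the good element $g$ of (3.4), the argument of $\psi(g)$ differs from $\pm\pi/2$ by at most $\tau(k/10+C)$. By (3.3), this is less than $1/4$ for small $\epsilon$, and $\mu$ is close to $1$. Hence $g$ is not good, a contradiction. $\Box$

**Proposition 3.2.** *Let $f$ be holomorphic on $M_G$ with $|f|\le e^{\epsilon r^2}$. There is a holomorphic function $u$ on $G\mathbf G_2\times M_G$ such that*
$$u(1,x)=f(x),\qquad u(h\gamma,x)=u(h,\gamma x),\qquad|u(h,x)|\le Ce^{C\epsilon N(ha(x))^2}.$$

**Proof.** It suffices to extend a function $u\in V(H^{(i)})$, $i>2n$, to $H^{(i-1)}$, multiplying its norm and $\epsilon$ by constants. Let $y=y_i\in G_j\setminus G_{j+1}$ and $L=L_y$. Then $j\ge2$ and $H^{(i)}\supset\mathbf G_{j+1}$.

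By Lemma 2.3, $\|L^k-1\|\le1/2$ for all $1\le k\le\kappa/\epsilon$. Put $T=\log L$, with the principal branch. The functional calculus gives $\log L^k=kT$ for these $k$. Hence $\|T\|\le C\epsilon$. We claim that
$$\|e^{tT}\|\le Ce^{C\epsilon|t|^{2/j}}\qquad(t\in\mathbb C).\tag{3.7}$$
For $j=2$ this has just been proved.

Let $j\ge3$. By (2.7), inequality (3.7) holds for integer $t$, and hence for real $t$. So every $\lambda$ in the spectrum of $L$ lies on the unit circle and is an approximate eigenvalue.

Keep $\epsilon$ fixed and let $s_\nu\to\infty$. Choose $u_\nu$ with $\|u_\nu\|=1$ and $\|Lu_\nu-\lambda u_\nu\|\to0$, both in the norm with parameter $s_\nu$. By (2.8), suitable recentred functions converge along a subsequence to a nonzero function of growth $e^{C\epsilon r^2}$. By Lemma 2.3 and the identity theorem, this limit is $G_{j+1}$-invariant and is an eigenfunction of $y$ with eigenvalue $\lambda$. Lemma 3.1 gives $\lambda^{n_j}=1$. Since $|\lambda-1|\le C\epsilon$, we have $\lambda=1$.

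Thus $T$ has spectral radius zero, and $e^{tT}$ has exponential type zero. Apply the Phragmén–Lindelöf principle to $e^{tT}\exp(-C'\epsilon(\mp\sqrt{-1}\,t)^{2/j})$ in the upper and lower half-planes, with $C'=C/\cos(\pi/j)$. This proves (3.7).

Define the extension by
$$u(y^th,x)=(e^{tT}u)(h,x)\qquad(t\in\mathbb C,\ h\in H^{(i)}).$$
It is well defined, because $e^T=L$ and $y^t\in H^{(i)}$ only for integer $t$. It is holomorphic and equivariant. It is enough to estimate it at $(h',x)$ with $x\in K$. Take for $t$ the $i$-th Malcev coordinate of $h'$. By (2.6), $|t|^{1/j}+N(h)\le C(1+N(h'))$, so (3.7) gives the required bound. $\Box$

**3.2.** We next study the antiholomorphic directions, by a compactness method in the spirit of [AL].

Let $E=F_2\rho(G)$. This is the group of all $h\in F$ with $\overline{h_1}\in\Lambda$. Call a smooth function $v$ on $E\times M_G$ *admissible* if it is holomorphic in the first variable and $v(h\rho(\gamma),x)=v(h,\gamma x)$ for $\gamma\in G$. Put
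$$z(h,x)=\overline{(hb(x))_1}=\overline{h_1}+z(x).$$
Smooth functions on the abelian covering $M_\Lambda=G_2\backslash M_G$ are the same as admissible functions which are constant on the cosets of $F_2$.

**Lemma 3.3.** *Let $v_\nu$ be admissible and $s_\nu\to\infty$. Assume that, for each $R$, on the sets $\{N(hb(x))\le Rs_\nu\}$ the functions $v_\nu$ are uniformly bounded and $s_\nu|\bar\partial v_\nu|\to0$ uniformly. Then there is an entire function $\Phi$ on $\mathbb C^n$ such that, along a subsequence,*
$$v_\nu(h,x)-\Phi(z(h,x)/s_\nu)\to0$$
*uniformly on these sets.*

**Proof.** Write $s=s_\nu$. Let $h,h'\in E$ with $N(h)\le Rs$ and $N(h^{-1}h')\le\kappa s$, where $\kappa$ is small. Then $h'=h\rho(\gamma)g$ with $g\in F_2$ and $|\gamma|+N(g)\le C\kappa s$. Cauchy's inequalities along $F_2$, together with (2.4) for $v_\nu(h,\cdot)$, give
$$|v_\nu(h',x_0)-v_\nu(h,x_0)|\le C_R\kappa^\alpha+o(1).$$
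The sets $\delta_{1/s}E$ become dense in $F$. By the Arzelà–Ascoli argument and (2.4), there is a continuous function $W$ on $F$ such that, along a subsequence,
$$v_\nu(h,x)-W(\delta_{1/s}h)\to0$$
uniformly for $N(h)\le Rs$ and $x\in K$. The function $W$ is holomorphic on each coset of $F_2$.

For $\chi\in C_c^\infty(F)$ put
$$I_\nu(x)=\int_Ev_\nu(h,x)\,\chi\big(\delta_{1/s}(hb(x))\big)\,dm_\nu(h).$$
Here $m_\nu$ is a bi-invariant Haar measure on $E$, normalized so that its images under $\delta_{1/s}$ converge to a Haar measure on $F$. The function $I_\nu$ is $G$-invariant, so it is a function on $M$.

Let $Z_i$ be the left invariant $(1,0)$-field on $F$ defined by $\bar X_i$. Since $b^{-1}db=\bar\theta$ and $s|\bar\partial v_\nu|\to0$, we have, uniformly on $M$,
$$s\,\bar\partial I_\nu\longrightarrow\sum_i\bar\omega_i\int_FW\,Z_i\chi .$$
The left side is $\bar\partial$-exact, hence orthogonal to the harmonic forms $\bar\omega_i$. Therefore all the integrals vanish, that is, $Z_iW=0$ in the sense of distributions.

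The commutators of the $Z_i$ span $T^{1,0}F$, so $W$ is antiholomorphic. As it is also holomorphic on the cosets of $F_2$, it is constant on them. Thus $W(g)=\Phi(\overline{g_1})$ with $\Phi$ entire. $\Box$

For functions and forms on $M_\Lambda$ or $\mathbb C^n$ put $\|w\|_\epsilon=\sup|w|e^{-\epsilon|z|^2}$.

**Proposition 3.4.** *The following hold for small $\epsilon$.*

*(1) If $w$ is smooth on $M_\Lambda$ and $\|w\|_\epsilon<\infty$, there is an entire $\Phi$ with $\|w-\Phi\circ z\|_\epsilon\le C\epsilon^{-1/2}\|\bar\partial w\|_\epsilon$.*

*(2) If moreover $w$ is holomorphic, then $w=\Phi\circ z$, where $\Phi$ depends linearly on $w$ and $\|\Phi\|_\epsilon\le C\|w\|_\epsilon$.*

*(3) An entire function $\Phi$ with $\|\Phi\|_\epsilon<\infty$ which vanishes on $\Lambda$ is zero.*

**Proof.** We discretize the reproducing formula of the Fock space, as is customary in sampling theory (cf. [JPR]):
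$$Pw(\zeta)=(2\epsilon/\pi)^n\,\mathrm{vol}(\mathbb C^n/\Lambda)\sum_{\lambda\in\Lambda}w(\lambda x_0)\,e^{2\epsilon\langle\zeta-\lambda,\lambda\rangle}.$$
The terms of the sum are bounded by $\|w\|_\epsilon e^{\epsilon|\zeta|^2-\epsilon|\zeta-\lambda|^2}$. So $Pw$ is entire and $\|Pw\|_\epsilon\le C\|w\|_\epsilon$. The isometries
$$S_\lambda w(x)=w(\lambda x)\,e^{-2\epsilon\langle z(x),\lambda\rangle-\epsilon|\lambda|^2}$$
and their analogues on $\mathbb C^n$ commute with $P$, with $\bar\partial$ and with pullback by $z$. We claim that
$$\|w-(Pw)\circ z\|_\epsilon\le\tfrac12\|w\|_\epsilon+C\epsilon^{-1/2}\|\bar\partial w\|_\epsilon.\tag{3.8}$$

Otherwise there are $\epsilon_\nu\to0$ and $w_\nu$ of norm one, with $\epsilon_\nu^{-1/2}\|\bar\partial w_\nu\|_{\epsilon_\nu}\to0$, for which the left side exceeds $1/2$. Using $S_\lambda$, we may assume that $|w_\nu-(Pw_\nu)\circ z|>1/2$ somewhere on $K$. Lemma 3.3 with $s_\nu=\epsilon_\nu^{-1/2}$ gives an entire limit $\Phi$ with $|\Phi|\le e^{|\zeta|^2}$. Uniformly on $K$ we have $w_\nu\to\Phi(0)$, and by dominated convergence
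$$(Pw_\nu)\circ z\to(2/\pi)^n\int_{\mathbb C^n}\Phi(\zeta)e^{-2|\zeta|^2}=\Phi(0).$$
This contradiction proves (3.8).

Put $w_0=w$ and $w_{k+1}=w_k-(Pw_k)\circ z$. Then $\bar\partial w_k=\bar\partial w$, so
$$\|w_k\|_\epsilon\le2^{-k}\|w\|_\epsilon+2C\epsilon^{-1/2}\|\bar\partial w\|_\epsilon .$$
If $\bar\partial w\ne0$, a large $k$ gives (1). If $\bar\partial w=0$, the series $\Phi=\sum Pw_k$ gives (1) and (2).

For (3), the function $S_\lambda\Phi$ vanishes at $0$ and is bounded by $e\|\Phi\|_\epsilon$ for $|\zeta|\le\epsilon^{-1/2}$. By the Schwarz lemma, it is at most $C\sqrt\epsilon\|\Phi\|_\epsilon$ on a fundamental domain of $\Lambda$. Hence $\|\Phi\|_\epsilon\le C\sqrt\epsilon\|\Phi\|_\epsilon$. $\Box$

**Proposition 3.5.** *For small $\epsilon$, an admissible holomorphic function $v=O(e^{\epsilon N(hb(x))^2})$ is constant on the cosets of $F_2$.*

**Proof.** Let $s=\epsilon^{-1/2}$ and $\phi=\epsilon q_s$. For $Y$ in the Lie algebra of $F_2$ put
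$$\nabla_Yv(h,x)=\frac d{dt}\Big|_{t=0}v\big(hb(x)e^{tY}b(x)^{-1},x\big).$$
These operators preserve admissibility and commute with left translations by $E$. Let $|\nabla v|=\max s^{\deg Y}|\nabla_Yv|$, where $Y$ runs over a fixed homogeneous basis. By (2.1) and Cauchy's inequalities, $\sup|\nabla v|e^{-\phi(hb(x))}$ is finite. Suppose that it is not zero, and normalize it to be one.

Choose $(h_0,x_1)\in E\times K$ where at least half of the supremum is attained. Write $\epsilon\ell_{h_0}(\bar\zeta)=\mathrm{Re}\,\beta(\zeta)$ with $\beta$ complex linear, and replace $v$ by
$$v(h_0h,x)\,e^{-\phi(h_0)-\beta(z(h,x))}.$$
The new function is admissible and holomorphic, and (2.1) gives
$$|\nabla v|\le Ce^{C\epsilon N(hb(x))^2},\qquad|\nabla v|(1,x_1)\ge1/C.\tag{3.9}$$
It is also $O(e^{C\epsilon N(hb(x))^2})$, but with an uncontrolled implied constant. We remove this constant by subtracting an entire function of $z$.

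The function $w(x)=v(e^{\bar z(x)}b(x)^{-1},x)$ is $G_2$-invariant, so it is defined on $M_\Lambda$. The map $e^{\bar z}b^{-1}:M_G\to F_2$ is antiholomorphic. Therefore $\bar\partial w=\nabla_\Theta v$, where
$$\Theta=e^{-\bar z}de^{\bar z}-\bar\theta=\sum_{k\ge1}\frac{(-\mathrm{ad}\,\bar z)^k}{(k+1)!}\,\bar\theta .$$
The component of $\Theta$ of degree $k+1$ is $O(|z|^k)$. So (3.9) gives
$$|\bar\partial w|\le C\sum_{k=1}^{c-1}|z|^ks^{-k-1}e^{C\epsilon|z|^2}\le Cs^{-1}e^{C'\epsilon|z|^2}.$$
Take $C'$ so large that also $\|w\|_{C'\epsilon}<\infty$. Proposition 3.4 (1) gives an entire $\Phi$ with $\|w-\Phi\circ z\|_{C'\epsilon}\le C$.

Put $v'=v-\Phi(z(h,x))$, so that $\nabla v'=\nabla v$. To estimate $v'$, we may assume by equivariance that $h\in F_2$. Then $hb(x)=e^{\bar z}e^Y$ with $e^Y\in F_2$ and $N(e^Y)\le CN(hb(x))$. Integrating (3.9) along $t\mapsto e^{\bar z}e^{tY}b(x)^{-1}$, $0\le t\le1$, we obtain
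$$|v'(h,x)|\le Ce^{C\epsilon N(hb(x))^2},$$
now with constants independent of $v$ and $\epsilon$.

If the proposition failed for a sequence $\epsilon_\nu\to0$, Lemma 3.3 would apply to the resulting functions $v'_\nu$. The limit is constant along $F_2$, so Cauchy's inequalities would give $|\nabla v'_\nu|\to0$ on $\{1\}\times K$. This contradicts (3.9). $\Box$

**3.3. Proof of Theorem 1.1.** Let $u$ be given by Proposition 3.2. For $\xi\in D_2$ define
$$v_\xi(h,x)=u\big(\xi e^{z(h,x)}hA(x)^{-1},x\big)\qquad(h\in E).$$
The first argument of $u$ has degree one component $\overline{h_1}+h_1$, so it lies in $G\mathbf G_2$. The function $v_\xi(h,x)$ is holomorphic in all its variables. Since $A^{-1}=ba^{-1}$, it is admissible and
$$|v_\xi(h,x)|\le Ce^{C\epsilon(N(\xi)^2+N(hb(x))^2)}.$$

By Proposition 3.5, $w_\xi(x)=v_\xi(h,x)$ does not depend on $h\in F_2$. Hence it is a holomorphic function on $M_\Lambda$. Taking $h=e^{\bar z}b^{-1}$, we get
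$$\|w_\xi\|_{C\epsilon}\le Ce^{C\epsilon N(\xi)^2}.$$
The map $\xi\mapsto w_\xi$ is locally bounded in this norm and pointwise holomorphic. So it is holomorphic as a map into a Banach space. By Proposition 3.4 (2), $w_\xi=\Phi_\xi\circ z$, where $\Phi_\xi$ is entire, depends holomorphically on $\xi$, and satisfies a bound of the same form.

Every element of $D$ is uniquely $\xi e^\zeta$ with $\xi\in D_2$ and $\zeta\in\mathfrak g^{1,0}$, and $N(\xi)+|\zeta|\le CN(\xi e^\zeta)$. Thus
$$\hat f(\xi e^\zeta)=\Phi_\xi(\zeta)$$
is entire and $|\hat f|\le Ce^{C\epsilon N^2}$. For $\xi=A(x)e^{-z(x)}$ we get
$$\hat f(A(x))=v_\xi(1,x)=u(1,x)=f(x).$$

For uniqueness we prove a stronger statement:

$(*)$ *There is $\sigma>0$ such that an entire function $\hat f=O(e^{\sigma N^2})$ which vanishes on $A(Gx_0)$ is zero.*

Regard $\hat f$ as a right $F$-invariant function $U$ on $\mathbf G$. It vanishes on $G$. Suppose that it vanishes on $H^{(i)}$ with $i>2n$. For $h\in H^{(i)}$, the function $t\mapsto U(y_i^th)$ has exponential type at most $C\sigma<\pi$ and vanishes on $\mathbb Z$. By Carlson's theorem it is zero, so $U$ vanishes on $H^{(i-1)}$.

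Hence $U$ vanishes on $G\mathbf G_2$. This group contains $\xi e^\lambda e^{\bar\lambda}$ for all $\xi\in D_2$ and $\lambda\in\Lambda$. So $\zeta\mapsto\hat f(\xi e^\zeta)$ vanishes on $\Lambda$, and it is zero by Proposition 3.4 (3).

It remains to take $\epsilon_0$ small compared with $\sigma$. $\Box$

**Proof of Corollary 1.2.** Lift the function to $M_G$ and normalize it so that $|f|\le e^{\Psi(r^2)}$. For large $t$, a supporting line of $\Psi$ at $t$ has slope $\epsilon\in(0,\epsilon_0]$. Thus $|f|\le e^{\Psi(t)-\epsilon t}e^{\epsilon r^2}$, and Theorem 1.1 gives
$$|\hat f|\le Ce^{\Psi(t)-\epsilon t+C\epsilon N^2}.$$
By uniqueness, $\hat f$ does not depend on $t$. Taking $t=CN^2$ gives $\hat f=O(e^{\Psi(CN^2)})$. By $(*)$, applied to $\hat f\circ\gamma-\hat f$, the function $\hat f$ is $\Gamma$-invariant. So $N$ may be replaced by $N_\Gamma$. $\Box$

**3.4. Proof of Theorem 1.3.** Choose compatible base points, and mark the objects attached to $Y$ by primes. The homomorphism $G'\to G$ is onto, since it is onto modulo commutators. Let $\Gamma$ be its kernel, so that $Y_G=\Gamma\backslash Y_{G'}$. The induced surjection $\mathfrak g'\to\mathfrak g$ preserves the bigradings. Let $\mathfrak k$ be its kernel. By uniqueness in Lemma 2.1, the map $\mathbf G'\to\mathbf G$ takes $a'$ to the pullback of $a$.

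By Theorem 1.1 and $(*)$, the given function is $U\circ a'$. Here $U$ is entire on $\mathbf G'$, left $\Gamma$-invariant, right $F'$-invariant, and bounded by $Ce^{C\epsilon N^2}$.

The ideal $\mathfrak k_{\ge2}$ is spanned by the logarithms of finitely many $\gamma\in\Gamma\cap G'_2$. Apply Carlson's theorem to $t\mapsto U(\gamma^tg)-U(g)$. It shows that $U$ is invariant under the normal subgroup $\exp\mathfrak k_{\ge2}$.

Modulo this subgroup, $\mathfrak k_1$ is central. So for fixed $g$ the entire function $X\mapsto U(ge^X)$ on $\mathfrak k_1$ is invariant under $\mathfrak k^{0,1}$ and under the image of $\Gamma$. That image is a lattice in the real points of $\mathfrak k_1$. The function therefore descends to a compact complex torus and is constant.

Thus $U$ descends to a right $F$-invariant function on $\mathbf G$. A graded linear section of $\mathfrak g'\to\mathfrak g$ shows that it is still bounded by $Ce^{C\epsilon N^2}$. Its composition with $a$ is the required extension. The difference of two extensions vanishes on $Gx_0$, so it is zero by Theorem 1.1 and $(*)$. $\Box$

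**Proof of Theorem 1.4.** Suppose that there are nonconstant holomorphic functions $f_\nu=O(e^{r/\nu})$ for all $\nu$. Then $|df_\nu|e^{-r/\nu}$ is bounded. Choose a point where it is at least half of its supremum, and move this point into a fixed compact set by a covering transformation. Normalize so that $f_\nu=0$ and $|df_\nu|=1$ there. A subsequence converges to a nonconstant holomorphic function $f$ with $|df|\le2$.

The manifold $X$ is covered by some $M_G$. So by (2.4), bounded holomorphic functions on $X$ and on its quotients are constant. A central element $\gamma$ has bounded displacement, and hence $f\circ\gamma-f$ is constant.

If the covering group is not abelian and $\gamma$ lies in the last nontrivial term of its lower central series, then $|\gamma^k|=o(k)$, and this constant is zero. By induction, $f$ descends to an abelian covering. There $f\circ\gamma-f$ is constant for every $\gamma$. Thus $df$ comes from a nonzero holomorphic 1-form on $M$, contrary to the assumption. $\Box$
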